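\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline{d}_2}

\begin{document}

\title[A short proof of uniform-in-time propagation of chaos]{Logarithmic Sobolev inequalities, approximate trajectories, and a short proof of uniform-in-time propagation of chaos}
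\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delgadino, Gvalani, Pavliotis, and Smith showed that weakly interacting diffusions with semiconvex potentials propagate chaos uniformly in time whenever the log Sobolev constant of the $N$-particle Gibbs measure stays away from zero. We give a short proof of this theorem, with the same exponents. The proof treats the tensorised mean field solution as an approximate trajectory of the linear $N$-particle flow, and then uses only the triangle inequality. It needs no minimiser of the mean field energy, no nonlinear functional inequality, and no $\Gamma$-convergence. It also removes the hypothesis that the initial datum has finite energy.
\end{abstract}

\maketitle

\section{Introduction}

On bounded time intervals, $N$ diffusions coupled through pair interactions of strength $1/N$ behave like independent copies of a nonlinear process, whose law $\rho(t)$ solves the McKean--Vlasov equation \cite{Sz}. The standard error bound grows exponentially in time, and in the presence of a phase transition the approximation can indeed break down. Bounds which hold for all times are known for convex potentials \cite{Ma} and for small interactions \cite{DEGZ,LLF}.

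Delgadino, Gvalani, Pavliotis, and Smith \cite[Theorem 3.7]{DGPS} replaced such structural conditions by a single hypothesis on the equilibrium. If the Gibbs measures $M_N$ satisfy a logarithmic Sobolev inequality (LSI) whose constant does not degenerate as $N\to\infty$, then the law $\rho^N(t)$ of the particles stays within $CN^{-\theta}$ of $\rho(t)^{\otimes N}$ for all times, with an explicit $\theta>0$. This theorem is the subject of the present note. For recent progress on when its hypothesis holds, see \cite{Mo}.

For large times, the proof in \cite{DGPS} passes from $\rho^N(t)$ to $M_N$, then to $\rho_\beta^{\otimes N}$, and then to $\rho(t)^{\otimes N}$, where $\rho_\beta$ minimises the mean field free energy. Most of the work lies in the last two steps. One shows that $\rho_\beta$ exists and is unique, and compares it with $M_N$ through its Euler--Lagrange equation. One transfers the LSI to the mean field energy through the $\Gamma$-convergence of the entropy and the Fisher information. Finally, one deduces a nonlinear Talagrand inequality with the help of LaSalle's principle. For more regular potentials, these nonlinear inequalities had been obtained by Guillin, Liu, Wu, and Zhang \cite{GLWZ}. Guillin and Monmarch\'e \cite{GM} built on that work to prove uniform-in-time propagation of chaos for kinetic particles.

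We show that this variational analysis can be omitted. The curve $\rho(t)^{\otimes N}$ solves the $N$-particle equation up to an error of order $N^{-1/2}$, and the $N$-particle flow halves the distance to $M_N$ in a time $\tau$ independent of $N$. As in the a posteriori estimate of Banach's fixed point theorem, a point which such a map hardly moves must be close to the fixed point. In the scaled Wasserstein distance, this reads
\[
\db\big(\rho(t)^{\otimes N},M_N\big)\le 2\,d_2\big(\rho(t),\rho(t+\tau)\big)+CN^{-1/2}.
\]
The first term on the right does not involve $N$. It can therefore be estimated with a second particle system, whose size we send to infinity, and the theorem follows. The convergence of $\rho(t)$ to a unique limit, which is an ingredient in \cite{DGPS}, becomes a corollary.

The two estimates on the $N$-particle flow from which we start are known, and we prove both in full. Lemma~\ref{lem:error} is the finite time estimate of \cite{Sz,Ma}, in the Eulerian form of \cite[Theorem 10.1]{DGPS}. Lemma~\ref{lem:decay} combines the argument of Otto and Villani \cite{OV} with a regularisation estimate going back to \cite{BoGL}; the same combination appears in \cite{Wa} and \cite{GM}. Obtaining decay for the nonlinear equation by letting $N\to\infty$ is an idea of Malrieu \cite{Ma}, and the final splitting at a time of order $\log N$ is as in \cite{DGPS}. Schuh and Souttar \cite{SS} also derive uniform bounds from a local error estimate, but they assume that the particle flow brings any two solutions together. Here we only have contraction towards $M_N$. Our contribution is the argument of Section~\ref{sec:proof}, which shows that this suffices.

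\subsection*{Organization of the paper}
Section~\ref{sec:setup} fixes the setting and quotes the textbook facts on Wasserstein gradient flows that we use. The results are stated in Section~\ref{sec:main}. The two estimates on the $N$-particle flow are proved in Section~\ref{sec:linear}, the theorem in Section~\ref{sec:proof}, and its corollary in Section~\ref{sec:cor}.

\section{Set up, assumptions, and notation}\label{sec:setup}

The state space $\Omega$ is $\R^d$, a closed convex subset with non-empty interior and reflecting boundary, or $\T^d$. The potentials $V:\R^d\to\R$ and $W:\R^d\times\R^d\to\R$ satisfy the hypotheses of \cite{DGPS}. On $\T^d$ they are periodic, the growth condition on $V$ is dropped, and $x-y$ denotes the shortest representative. A function $U$ is called $K$-convex if $U-\frac K2|\cdot|^2$ is convex.

\begin{assumption}\label{A1}
$V$ is bounded below and $K_V$-convex, with $K_V\in\R$. For some $\delta>0$ we have $V(x)\ge|x|^\delta$ outside a ball.
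\end{assumption}

\begin{assumption}\label{A2}
$W$ is bounded below and $K_W$-convex, with $K_W\in\R$. Moreover, $W(x,y)=W(y,x)$, $W(x,x)=0$, and $|\nabla_1W(x,y)|\le C(1+|W(x,y)|+V(x)+V(y))$.
\end{assumption}

Given $\beta>0$, the particles solve $\mathrm{d}X_t=-\nabla H_N(X_t)\dd t+\sqrt{2\beta^{-1}}\dd B_t$ in $\Omega^N$, where
\[
H_N(x)=\sum_{i}V(x_i)+\frac1{2N}\sum_{i\ne j}W(x_i,x_j).
\]
Since $\frac1{2N}\sum_{i\neq j}(|x_i|^2+|x_j|^2)=(1-\frac1N)|x|^2$, the Hamiltonian is $K_N$-convex with
\[
K_N:=K_V+K_W(1-1/N).
\]
Restricting $W$ to the diagonal shows that $K_W\le0$. Hence $K_N$ is non-increasing in $N$, and $K_N\ge-\kappa$ for $\kappa:=\max\{0,-K_V-K_W\}$.

\subsection{Curves of measures}
Let $\cP_2$ denote the probability measures with finite second moment and $d_2$ the $2$-Wasserstein distance. On $\cP_2(\Omega^N)$ we set $\db:=d_2/\sqrt N$. Then
\begin{equation}\label{tensor}
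\db(\rho_1^{\otimes N},\rho_2^{\otimes N})=d_2(\rho_1,\rho_2).
\end{equation}
Indeed, product couplings give one inequality, and projecting a coupling onto each coordinate gives the other.

A \emph{curve with velocity $v$} is a continuous map $[0,\infty)\ni t\mapsto\mu_t\in\cP_2$ which solves $\partial_t\mu_t+\nabla\cdot(\mu_tv_t)=0$ weakly, with no flux through the boundary, and for which $\|v_t\|_{L^2(\mu_t)}$ belongs to $L^2_{\mathrm{loc}}(0,\infty)$.

\begin{quoted}[{\cite[Theorems 8.3.1 and 8.4.7, Remark 8.4.8, Lemma 4.3.4]{AGS}}]\label{thm:curves}
Let $\mu$ and $\nu$ be curves with velocities $v$ and $w$. Then $d_2(\mu_s,\mu_t)\le\int_s^t\|v_r\|_{L^2(\mu_r)}\dd r$ for $0<s<t$. For almost every $t>0$, if $\Pi$ is an optimal plan between $\mu_t$ and $\nu_t$, then
\begin{equation}\label{derivative}
\frac12\ddt d_2^2(\mu_t,\nu_t)\le\int(x-y)\cdot\big(v_t(x)-w_t(y)\big)\dd\Pi(x,y).
\end{equation}
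\end{quoted}

\subsection{The Fokker--Planck equation}
The Gibbs measure $M_N:=Z_N^{-1}e^{-\beta H_N}\dd x$ belongs to $\cP_2(\Omega^N)$ by our assumptions. For $\mu\in\cP_2(\Omega^N)$ we put
\[
F_N(\mu):=\beta^{-1}\int\log\frac{\mathrm{d}\mu}{\mathrm{d}M_N}\dd\mu,
\qquad
\xi_\mu:=\beta^{-1}\frac{\nabla\mu}{\mu}+\nabla H_N .
\]
We call $\mu$ \emph{regular} if $F_N(\mu)<\infty$, its density lies in $W^{1,1}_{\mathrm{loc}}$ of the interior of $\Omega^N$, and $\xi_\mu\in L^2(\mu)$. The log Sobolev constant, in the normalisation of \cite{DGPS}, is
\begin{equation}\label{LSI}
\lambda_N:=\inf\Big\{\|\xi_\mu\|^2_{L^2(\mu)}\big/F_N(\mu)\;:\;\mu\ne M_N\text{ regular}\Big\}.
\end{equation}
The law of the particles solves the linear equation $\partial_t\mu=\nabla\cdot(\mu\,\xi_\mu)$, which is the gradient flow of $F_N$. We denote its semigroup on $\cP_2(\Omega^N)$ by $S_t$.

\begin{quoted}[{\cite[Section 10.1.1, Theorems 10.4.13, 11.2.1, and 11.2.8]{AGS}}]\label{thm:flow}
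If $\mu$ is regular, $\nu\in\cP_2(\Omega^N)$, and $\Pi$ is an optimal plan between them, then
\begin{equation}\label{tangent}
F_N(\nu)\ge F_N(\mu)+\int\xi_\mu(x)\cdot(y-x)\dd\Pi(x,y)+\frac{K_N}2d_2^2(\mu,\nu).
\end{equation}
For any $\mu\in\cP_2(\Omega^N)$, the measures $\mu_t=S_t\mu$ are regular for almost every $t$ and form a curve with velocity $-\xi_{\mu_t}$. The function $F_N(\mu_t)$ is locally absolutely continuous on $(0,\infty)$, with derivative $-\|\xi_{\mu_t}\|^2_{L^2(\mu_t)}$.
\end{quoted}

Convex domains are covered in \cite{AGS} by setting the potential to $+\infty$ outside. For the corresponding calculus on manifolds such as $\T^d$, see \cite[Chapter 23]{Vi}.

\subsection{The mean field limit}
The McKean--Vlasov equation is
\begin{equation}\label{MV}
\partial_t\rho+\nabla\cdot(\rho\,b)=0,\qquad b=-\beta^{-1}\frac{\nabla\rho}{\rho}-\nabla V-\nabla_1W\star\rho,\qquad\rho(0)=\rho_{\mathrm{in}},
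\end{equation}
where $G\star\rho(x):=\int G(x,y)\dd\rho(y)$. By a \emph{solution} we mean a curve in $\cP_2(\Omega)$ with velocity $b$ such that, for almost every $t$, the measure $\rho(t)$ has a $W^{1,1}_{\mathrm{loc}}$ density and finite entropy, confinement energy, and interaction energy. The gradient flow solutions considered in \cite{DGPS} are of this kind. We use no other property of them, not even uniqueness. Throughout, we write
\[
\rho^N(t):=S_t\rho_{\mathrm{in}}^{\otimes N},\qquad \nu^N(t):=\rho(t)^{\otimes N}.
\]

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{A1} and~\ref{A2}, let $\rho$ be a solution of \eqref{MV} with $\rho_{\mathrm{in}}\in\cP_2(\Omega)$ and
\begin{equation}\label{sigma}
\sigma^2:=\sup_{t\ge0}\int_\Omega|\nabla_1W|^2\star\rho(t)\dd\rho(t)<\infty .
\end{equation}
Suppose that $\liminf_N\lambda_N>0$, and fix a real number $\lambda$ with $0<\lambda\le\limsup_N\lambda_N$. Then there is a constant $C$, independent of $N$, such that
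\begin{equation}\label{rates}
\sup_{t\ge0}\db\big(\rho^N(t),\rho(t)^{\otimes N}\big)\le
\begin{cases}
\sigma K_N^{-1}\,N^{-1/2}&\text{if }K_N>0,\\[2pt]
C(1+\log N)\,N^{-1/2}&\text{if }K_N\ge0,\\[2pt]
CN^{-\theta},\quad\theta=\dfrac12\,\dfrac{\lambda}{\lambda-2K_N},&\text{if }K_N<0,
\end{cases}
\end{equation}
for every $N$ with $\lambda_N>0$, and so for all large $N$.
\end{theorem}

\begin{remark}
The choice $\lambda=\liminf_N\lambda_N$ gives \cite[Theorem 3.7]{DGPS}. That theorem also assumes that $\rho_{\mathrm{in}}$ has finite energy, and for $K_N=0$ it gives any exponent below $1/2$. Its proof, like ours, concerns large $N$. Remark~\ref{rem:small} shows that \eqref{rates} extends to the finitely many remaining $N$.
\end{remark}

\begin{remark}
The prefactor $\sigma/K_N$ in the first line of \eqref{rates} is the one produced by the proof in \cite{DGPS}. It is bounded on $\{N:K_N>0\}$ unless $K_V=-K_W>0$, in which case $K_N=K_V/N$. In that boundary case neither proof gives $N^{-1/2}$ with a bounded prefactor, and we do not claim it. The second line of \eqref{rates} then applies and loses only a logarithm.
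\end{remark}

The long time behaviour of the mean field equation comes out of the same argument; compare \cite[Theorem 3.6]{DGPS}.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, there are $\rho_\infty\in\cP_2(\Omega)$ and $C>0$ such that
\[
d_2(\rho(t),\rho_\infty)\le Ce^{-\lambda t/2}\qquad\text{and}\qquad\db(\rho_\infty^{\otimes N},M_N)\le CN^{-1/2}
\]
for all $t\geq 0$ and all $N$ with $\lambda_N>0$. The limit $\rho_\infty$ is the same for all solutions satisfying \eqref{sigma}. In particular, at most one such solution is stationary.
\end{corollary}

\section{Two estimates for the $N$-particle flow}\label{sec:linear}

The first estimate says that $\nu^N$ is an approximate trajectory of $S_t$, from any starting time.

\begin{lemma}\label{lem:error}
If \eqref{sigma} holds, then for all $s,t\ge0$ and all $N$,
\[
\db\big(S_t\nu^N(s),\nu^N(s+t)\big)\le\eps_N(t):=\frac{\sigma}{\sqrt N}\int_0^te^{-K_Nr}\dd r .
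\]
\end{lemma}

\begin{proof}
Set $\mu_t=S_t\nu^N(s)$ and $\nu_t=\nu^N(s+t)$. Write $m=\nabla_1W\star\rho$ and $q=|\nabla_1W|^2\star\rho$, evaluated at time $s+t$, so that $|m|^2\le q$. The curve $\nu$ has velocity $(b(y_i))_{i=1}^N=-\xi_{\nu_t}+R$, where
\[
R_i(y)=\frac1N\sum_{j\ne i}\big(\nabla_1W(y_i,y_j)-m(y_i)\big)-\frac1Nm(y_i).
\]
Under $\nu_t$ and conditionally on $y_i$, the terms of the sum are independent and centred. Therefore
\[
\|R\|_{L^2(\nu_t)}^2=\frac1N\int\Big((N-1)\big(q-|m|^2\big)+|m|^2\Big)\dd\rho\le\int q\dd\rho\le\sigma^2 .
\]
In particular, $\nu_t$ is regular for almost every $t$.

Let $u(t)=d_2(\mu_t,\nu_t)$ and let $\Pi$ be an optimal plan. Adding \eqref{tangent} to the same inequality with the two measures exchanged gives $\int(x-y)\cdot(\xi_{\mu_t}(x)-\xi_{\nu_t}(y))\dd\Pi\ge K_Nu^2$. By \eqref{derivative} and the Cauchy--Schwarz inequality,
\[
uu'\le-K_Nu^2+\sigma u\qquad\text{for almost every }t.
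\]
Since $u'=0$ almost everywhere on $\{u=0\}$, we have $u'\le-K_Nu+\sigma$ almost everywhere. As $u$ is continuous and $u(0)=0$, Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 10.1]{DGPS} this estimate is stated with $t/2$ in place of $t$, because the factor $\frac12$ in \eqref{derivative} is omitted there. The version above is enough to reach the exponent $\theta$, since we will use the decay rate $\lambda/2$ where \cite{DGPS} uses $\lambda/4$.
\end{remark}

The second estimate is the only place in the proof of Theorem~\ref{thm:main} where the LSI is used.

\begin{lemma}\label{lem:decay}
If $\lambda_N>0$, then for all $\mu\in\cP_2(\Omega^N)$ and $t\ge0$,
\[
\db(S_t\mu,M_N)\le e^{1+\kappa/\lambda_N}\,e^{-\lambda_Nt/2}\,\db(\mu,M_N).
\]
\end{lemma}

\begin{proof}
Set $\mu_t=S_t\mu$, $r(t)=d_2(\mu_t,M_N)$, and $f(t)=F_N(\mu_t)$. By \eqref{derivative} and \eqref{tangent} with $\nu=M_N$, we have $(r^2)'\le\kappa r^2-2f$. We multiply by $e^{-\kappa t}$, integrate, and use that $e^{-\kappa t}f(t)$ is non-increasing. This gives
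\begin{equation}\label{smoothing}
r(t)^2+2tf(t)\le e^{\kappa t}r(0)^2\qquad\text{for }t>0.
\end{equation}
The lemma follows at once for $t\le t_0:=2/\lambda_N$.

By \eqref{LSI}, $f'=-\|\xi_{\mu_t}\|_{L^2(\mu_t)}^2\le-\lambda_Nf$. Hence $f(t)\le e^{-\lambda_N(t-t_0)}f(t_0)$ for $t\ge t_0$, and $\mu_t\to M_N$ weakly by Pinsker's inequality. Moreover, as long as $f>0$,
\[
\|\xi_{\mu_t}\|_{L^2(\mu_t)}\le\frac{-f'}{\sqrt{\lambda_Nf}}=-\frac2{\sqrt{\lambda_N}}\big(\sqrt f\,\big)',
\]
and the curve stays at $M_N$ once $f$ vanishes. Theorem~\ref{thm:curves} thus gives $d_2^2(\mu_t,\mu_{t'})\le4f(t)/\lambda_N$ for $t'>t$. We let $t'\to\infty$ and use the weak lower semicontinuity of $d_2$. For $t\ge t_0$ we obtain
\[
r(t)^2\le\frac{4}{\lambda_N}f(t)\le e^{2-\lambda_Nt}\,2t_0f(t_0)\le e^{2+2\kappa/\lambda_N-\lambda_Nt}\,r(0)^2,
\]
where the last step is \eqref{smoothing} at time $t_0$.
\end{proof}

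\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We consider only those $N$ for which $\lambda_N>0$. The infimum $\lambda_*$ of these $\lambda_N$ is positive. Put $A:=e^{1+\kappa/\lambda_*}$ and define $\tau$ by $Ae^{-\lambda_*\tau/2}=\frac12$. We follow the two finite quantities
\[
a_N(t):=\db\big(\nu^N(t),M_N\big),\qquad g(t):=\db\big(\nu^N(t),\nu^N(t+\tau)\big).
\]
By \eqref{tensor}, $g(t)=d_2(\rho(t),\rho(t+\tau))$ does not depend on $N$. Lemmas~\ref{lem:error} and~\ref{lem:decay} and the triangle inequality through $S_t\nu^N(s)$ give
\begin{equation}\label{basic}
a_N(s+t)\le Ae^{-\lambda_Nt/2}a_N(s)+\eps_N(t)\qquad\text{for all }s,t\ge0.
\end{equation}
Note that $\eps_N$ is non-decreasing and that $\eps_N(t)\le\sigma te^{\kappa t}N^{-1/2}$.

\medskip
\textsc{Step 1.} We bound $a_N$ by $g$. By \eqref{basic} with $t=\tau$,
\[
a_N(s)\le g(s)+a_N(s+\tau)\le g(s)+\tfrac12a_N(s)+\eps_N(\tau),
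\]
and therefore
\begin{equation}\label{aposteriori}
a_N(s)\le2g(s)+2\eps_N(\tau).
\end{equation}

\textsc{Step 2.} We bound $g$ by $a_N$. By \eqref{basic} and \eqref{aposteriori}, both with $s=0$,
\[
g(t)\le a_N(t)+a_N(t+\tau)\le4Ae^{-\lambda_Nt/2}\big(g(0)+\eps_N(\tau)\big)+2\eps_N(t+\tau).
\]
For fixed $t$, the lower limit as $N\to\infty$ yields $g(t)\le4Ag(0)e^{-\lambda t/2}$. Inserting this in \eqref{aposteriori}, we find
\begin{equation}\label{relax}
a_N(t)\le C\big(e^{-\lambda t/2}+N^{-1/2}\big),
\end{equation}
with $C$ independent of $N$ and $t$.

\medskip
\textsc{Step 3.} Fix $T\ge0$. For $t\le T$, Lemma~\ref{lem:error} gives $\db(\rho^N(t),\nu^N(t))\le\eps_N(T)$. For $t\ge T$, Lemma~\ref{lem:decay} applied to $\mu=\rho^N(T)$ gives
\[
\db\big(\rho^N(t),\nu^N(t)\big)\le A\,\db\big(\rho^N(T),M_N\big)+a_N(t)\le A\eps_N(T)+Aa_N(T)+a_N(t).
\]
By \eqref{relax}, there is thus a constant $C$, independent of $N$ and $T$, such that
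\[
\sup_{t\ge0}\db\big(\rho^N(t),\nu^N(t)\big)\le C\big(\eps_N(T)+e^{-\lambda T/2}+N^{-1/2}\big).
\]

If $K_N<0$, take $T=(\log N)/(\lambda-2K_N)$. Then $N^{-1/2}\le N^{-\theta}=e^{-\lambda T/2}$ and
\[
\eps_N(T)\le\frac{\sigma}{|K_N|}N^{-1/2}e^{-K_NT}=\frac{\sigma}{|K_N|}N^{-\theta}.
\]
The sequence $K_N$ is non-increasing, so its negative terms stay away from zero. This proves the third line of \eqref{rates}. If $K_N\ge0$, then $\eps_N(T)\le\sigma TN^{-1/2}$, and $T=(\log N)/\lambda$ gives the second line. The first line is Lemma~\ref{lem:error} with $s=0$.
\end{proof}

\begin{remark}\label{rem:small}
For completeness, we check that the left side of \eqref{rates} is finite for every number $n$ of particles. After enlarging $C$, the restriction $\lambda_N>0$ can then be dropped. Only unbounded $\Omega$ needs an argument. By \eqref{relax}, the second moment of $\rho(t)$ is bounded in time. For $\alpha>0$ and $t\ge1$, the entropy inequality gives
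\[
\alpha\int|x|^2\dd\rho^n(t)\le\beta F_n(\rho^n(1))+\log\int e^{\alpha|x|^2}\dd M_n .
\]
As $W$ is bounded below, it suffices to show that $\int_\Omega e^{\alpha|x|^2-\beta V}\dd x<\infty$ for some $\alpha>0$.

Fix $N$ with $\lambda_N>0$. The LSI implies $\int e^{\gamma|x|^2}\dd M_N<\infty$ for some $\gamma>0$, by Herbst's argument \cite[Section 5.4]{BaGL}. If $|x-y|\le\eta\le\frac12$, write $(x,y)=(1-\eta)(p,p)+\eta(0,h)$ with $p=x/(1-\eta)$ and $h=(y-x)/\eta$. Since $W(p,p)=0$ and $|h|\le1$, semiconvexity gives $W(x,y)\le c\eta(1+|x|^2)$, with $c$ independent of $\eta$. For a cube $Q$ of diameter $\eta$ and centre $z$, we deduce that
\[
\Big(\int_{Q\cap\Omega}e^{-\beta V}\dd x\Big)^N\le Z_Ne^{c'N\eta(1+|z|^2)}M_N\big((Q\cap\Omega)^N\big)\le C_Ne^{N(c'\eta-\gamma/2)|z|^2},
\]
with $c'$ independent of $\eta$. Choosing $c'\eta\le\gamma/4$ and summing over a grid of such cubes proves the claim.
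\end{remark}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $s\ge t$, identity \eqref{tensor} gives $d_2(\rho(t),\rho(s))\le a_N(t)+a_N(s)$. Using \eqref{relax} and letting $N\to\infty$, we get $d_2(\rho(t),\rho(s))\le2Ce^{-\lambda t/2}$. Since $\cP_2(\Omega)$ is complete, $\rho(t)$ converges at this rate to some $\rho_\infty$. Letting $t\to\infty$ in \eqref{relax} gives the second estimate. If $\rho_\infty'$ is the limit of another solution satisfying \eqref{sigma}, then
\[
d_2(\rho_\infty,\rho'_\infty)\le\db\big(\rho_\infty^{\otimes N},M_N\big)+\db\big(M_N,(\rho_\infty')^{\otimes N}\big)\longrightarrow0\qquad\text{as }N\to\infty,
\]
so the two limits agree.
\end{proof}

\end{document}
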